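\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The Nash Embedding Theorem on Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Riemannian manifold embeds isometrically into a Euclidean space, but a Finsler manifold need not embed into any finite-dimensional normed space. We determine exactly when it does: an isometric embedding exists if and only if the tangent spaces form a set of finite box dimension for the Banach--Mazur distance. The metric entropy of this set gives the least dimension of the target, up to a factor depending only on the dimension and the reversibility of the manifold. For smooth strongly convex targets, we prove that a Finsler manifold embeds into a Minkowski space if and only if some Minkowski space contains a linear copy of each of its tangent spaces. We also construct universal targets; for instance, one Minkowski space contains all manifolds of Berwald type with a given tangent norm. No compactness, completeness or curvature assumption is made.
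\end{abstract}
\maketitle

\section{Introduction}

In 1956, J. Nash \cite{Na} proved that every Riemannian manifold is a submanifold of a Euclidean space. The Finslerian counterpart of a Euclidean space is a finite-dimensional space $E$ with a possibly asymmetric norm $\|\cdot\|$. It is called a \emph{Minkowski space} if the norm is smooth and strongly convex. An \emph{isometric embedding} of a Finsler manifold $(M,F)$ into $E$ is a $C^\infty$ embedding $f:M\to E$ such that
\[
\|df_x(y)\|=F(x,y),\qquad \forall (x,y)\in TM.
\]

Such embeddings exist locally, by the work of Gu \cite{Gu}. The fundamental global result is due to Burago--Ivanov \cite{BI}: every \emph{compact} Finsler manifold embeds isometrically into a finite-dimensional normed space. They also found two departures from the Riemannian picture. The dimension of the target cannot be bounded in terms of $\dim M$, and some noncompact manifolds admit no finite-dimensional target at all. Shen \cite{Sh} then showed that a submanifold of a Minkowski space has bounded Cartan torsion.

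Even the classical models of constant curvature may fail to embed. Li--Zhao \cite{LZ} recently studied the Funk metric spaces and Berwald's flat metric on the unit ball,
\begin{equation}\label{eq:berwald}
\mathsf B=\frac{(\alpha+\beta)^2}{\alpha},\qquad
\alpha=\frac{\sqrt{(1-|x|^2)|y|^2+\langle x,y\rangle^2}}{(1-|x|^2)^2},\qquad
\beta=\frac{\langle x,y\rangle}{(1-|x|^2)^2}.
\end{equation}
The first of the non-Riemannian phenomena they exhibit is the failure of Nash's theorem. There it is caused by the infinite reversibility $\lambda_F(M):=\sup F(x,-y)/F(x,y)$.

Thus one sufficient condition and several obstructions are known, and one is led to ask:
\begin{quote}
\textit{Which Finsler manifolds satisfy the Nash embedding theorem, and how many dimensions do they need?}
\end{quote}
The answer is expressed through metric entropy. For a pseudometric space $J$, let $\cN(J,\eps)$ be the least number of sets of diameter at most $\eps$ that cover $J$, and put
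\[
\D(J):=\sup_{0<\eps\le 1/2}\frac{\ln \cN(J,\eps)}{\ln(1/\eps)}\in[0,+\infty].
\]
This number is finite exactly when $J$ has finite upper box dimension. For norms $\nu,\nu'$ on $\R^n$, set
\[
\varrho(\nu,\nu'):=\sup_{y\ne0}\Big|\ln\frac{\nu(y)}{\nu'(y)}\Big|,\qquad
d_{BM}(\nu,\nu'):=\inf_{T\in GL(n,\R)}\varrho(\nu\circ T,\nu').
\]
The Banach--Mazur distance $d_{BM}$ depends only on the linear isometry classes. We write $\D(M,F)$ for the value of $\D$ on the set of tangent spaces $\{(T_xM,F(x,\cdot)):x\in M\}$ with this distance.

\begin{theorem}\label{thm:normed}
An $n$-dimensional Finsler manifold $(M,F)$ embeds isometrically into a finite-dimensional normed space if and only if $\D(M,F)<+\infty$. In that case $\lambda_F(M)<+\infty$, and the least dimension $\mathsf N(M,F)$ of such a space satisfies
\[
C^{-1}\big(1+\D(M,F)\big)\le \mathsf N(M,F)\le C\big(1+\D(M,F)\big),
\]
where $C$ depends only on $n$ and $\lambda_F(M)$.
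\end{theorem}

On a compact manifold the tangent norm is a Lipschitz function of the point, so $\D(M,F)<+\infty$. Hence Theorem \ref{thm:normed} recovers the embedding theorem of \cite{BI} for smooth metrics, and identifies the quantity that governs the dimension in it.

We turn to regular targets. For $2\le r\le\infty$, a norm $\nu$ is a \emph{$C^r$ Minkowski norm} if, away from the origin, $\nu^2$ is $C^r$ with positive definite Hessian. A \emph{compact $C^r$ family} $(\Theta,P)$ consists of Minkowski norms $\Theta(\theta,\cdot)$ on $\R^n$, with $\theta$ in an open set $O\subset\R^d$ and $\Theta\in C^r(O\times(\R^n\setminus\{0\}))$, together with a compact set $P\subset O$.

\begin{theorem}\label{thm:minkowski}
Let $(M,F)$ be an $n$-dimensional Finsler manifold and let $2\le r\le\infty$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $(M,F)$ embeds isometrically into a $C^r$ Minkowski space;
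\item some $C^r$ Minkowski space contains a linear isometric copy of every tangent space;
\item there is a compact $C^r$ family $(\Theta,P)$ such that every tangent norm is linearly isometric to $\Theta(\theta,\cdot)$ for some $\theta\in P$.
\end{enumerate}
For $r<\infty$, they are also equivalent to:
\begin{enumerate}
\item[\rm (iv)] $\D(M,F)<+\infty$, and the tangent norms are linearly isometric to members of a set of $C^r$ Minkowski norms that is compact in $C^r(\mathbb S^{n-1})$.
\end{enumerate}
\end{theorem}

In (ii) and (iii), the choices need not depend continuously on the point. So embeddability depends only on \emph{which} norms occur on $M$, and not on how they are arranged. In particular, curvature imposes no further obstruction.

In Nash's theorem, one target serves all manifolds of a given dimension. This feature survives too.

\begin{theorem}\label{thm:universal}
For every $n$ and every $C^r$ Minkowski space $E$, where $2\le r\le\infty$, there is a $C^r$ Minkowski space $E'$ with the following property. Let $(M,F)$ be an $n$-dimensional Finsler manifold in which each point has a neighbourhood $V$ with a smooth map $TV\to E$ that is a linear isometric embedding on every fibre. Then $(M,F)$ embeds isometrically into $E'$.
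\end{theorem}

In all three theorems, the target norm can be taken symmetric for reversible manifolds, and the embedding can be taken proper for forward complete ones. For the familiar classes of metrics we obtain the following.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[\rm (i)]
\item All Finsler manifolds whose tangent spaces are isometric to a given Minkowski space embed isometrically into one Minkowski space. In particular, every manifold of Berwald type and every homogeneous Finsler manifold is a submanifold of a Minkowski space.
\item Let $\alpha$ be a Riemannian metric and $\beta$ a $1$-form with $\|\beta\|_\alpha<1$ pointwise. Each of the metrics $\alpha+\beta$ and $(\alpha+\beta)^2/\alpha$ embeds isometrically into a Minkowski space if and only if $\sup\|\beta\|_\alpha<1$.
\item Berwald's metric and the Funk metric of every bounded smooth strongly convex domain have the form $\|df\|+du$, where $f$ is an embedding into a finite-dimensional normed space and $u$ is a smooth function. The Hilbert metric of every such domain embeds isometrically into a finite-dimensional normed space.
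\end{enumerate}
\end{corollary}

So the obstruction in \cite{LZ} is carried by an exact form. The entropy obstruction is of a different kind. It persists under arbitrarily good bounds on the Cartan torsion, and it has a sharp threshold at polynomial decay.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Let $F$ be a Finsler metric on $\R^n$ such that, for some $a,b,C>0$ and all $|y|=1$,
\[
|F(x,y)-1|\le C(1+|x|)^{-a},\qquad |\partial_xF(x,y)|\le C(1+|x|)^{b}.
\]
Then $(\R^n,F)$ embeds isometrically into a finite-dimensional normed space.
\item Let $\omega:[0,+\infty)\to(0,1]$ be nonincreasing, with $R^a\omega(R)\to+\infty$ as $R\to+\infty$ for every $a>0$. Then $\R^n$ carries a complete reversible Finsler metric $F$ that embeds isometrically into no finite-dimensional normed space, although $F^2-|y|^2$ and each of its derivatives are $O(\omega(|x|))$ on $\{|y|=1\}$.
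\end{enumerate}
\end{theorem}

Let us indicate what is borrowed. The necessity in Theorem \ref{thm:normed} is elementary. It quantifies the dimension argument by which Bessaga \cite{Be} showed that no finite-dimensional space contains all normed planes, and an obstruction of this kind underlies the examples of \cite{BI}. We follow Burago--Ivanov in seeking a finite-dimensional space of functions in which every unit covector is the differential of a $1$-Lipschitz function. Letting disjoint patches share the same coordinates of the target is Nash's device for noncompact manifolds. The convex extension lemma in the appendix adapts work of Ghomi \cite{Gh1,Gh2} from submanifolds to compact sets.

The main difficulty is that a linear functional designed for one patch also acts on infinitely many others, where the norms are different. We overcome it by attaching to each patch a \emph{label} in a finite-dimensional ball. The labels damp the functional on foreign patches by at least the distance between the norms, and finite entropy is exactly what makes such labels available. For smooth targets, the remaining variation of the metric inside a patch is stored in the lengths of auxiliary Riemannian embeddings.

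Section \ref{sec:prelim} fixes notation and collects the entropy estimates. Theorem \ref{thm:normed} is proved in Section \ref{sec:normed}, and Theorems \ref{thm:minkowski} and \ref{thm:universal} in Section \ref{sec:minkowski}. Section \ref{sec:examples} deduces Corollary \ref{cor:examples} and Theorem \ref{thm:threshold}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Norms and Finsler metrics}

Manifolds are connected, second countable, without boundary, and of dimension $n\ge2$. Finsler metrics are $C^\infty$ off the zero section and strongly convex; see Bao--Chern--Shen \cite{BCS}. A \emph{norm} is a convex, positively $1$-homogeneous function that is positive off the origin. Its dual is $\nu^*(\xi):=\sup_{y\neq0}\xi(y)/\nu(y)$.

A norm $\nu$ on $\R^n$ is \emph{$\Gamma$-bounded} if $\Gamma^{-1}|y|\le\nu(y)\le\Gamma|y|$. Duality preserves this property and the distance $\varrho$. On the $\Gamma$-bounded norms, $\varrho$ is bi-Lipschitz equivalent to the uniform distance on $\mathbb S^{n-1}$, and these norms form a compact space.

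John's theorem, applied to $\max\{\nu(y),\nu(-y)\}$, shows that every norm of reversibility at most $\lambda$ is linearly isometric to one satisfying
\begin{equation}\label{eq:john}
(\sqrt n\,\lambda)^{-1}|y|\le\nu(y)\le|y|.
\end{equation}
So if $\lambda_F(M)<+\infty$, then $M$ is covered by charts in which all the norms $F(x,\cdot)$ are $\Gamma$-bounded, with $\Gamma=2\sqrt n\,\lambda_F(M)$.

The \emph{Binet--Legendre metric} of $\nu$ is, up to a constant, the inner product dual to the average of $\xi(y)\eta(y)$ over $\{\nu\le1\}$; see Matveev--Troyanov \cite{MT}. It is natural under linear isometries, and polar coordinates show that it depends on parameters as smoothly as $\nu$ does. On a Finsler manifold of finite reversibility it is a smooth Riemannian metric, uniformly equivalent to $F^2$. It is then complete if $F$ is forward complete.

\begin{remark}\label{rem:dual}
Let $\Theta(\theta,y)$ be a $C^2$ family of Minkowski norms and put $H(\theta,\eta):=\Theta^*(\theta,\eta)^2$. Then $\partial_\eta H=2y$ and $\partial_\theta H=-\partial_\theta\Theta^2(\theta,y)$, where $y=y(\theta,\eta)$ is the inverse Legendre transformation. Hence $H$ is $C^2$ for $\eta\ne0$. By homogeneity, $dH$ is locally Lipschitz across $\eta=0$ as well.
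\end{remark}

We use the Riemannian embedding theorem in the following form.

\begin{theorem}[\cite{Na,GR,Mu}]\label{thm:nash}
There is $N_0=N_0(n)$ such that every smooth Riemannian $n$-manifold has a smooth isometric embedding into $\R^{N_0}$. The embedding can be chosen proper if the manifold is complete.
\end{theorem}

\subsection{Metric entropy}

For $A\ge1$, a bound $\cN(J,A\eps)\le(A/\eps)^{D}$ for all $\eps\le1/2$ implies $\D(J)\le(1+2\log_2A)D$. We use this without comment. Since the logarithm of the reversibility is $2$-Lipschitz for $d_{BM}$, the condition $\D(M,F)<+\infty$ forces $\lambda_F(M)<+\infty$.

\begin{lemma}\label{lem:lower}
Suppose that an $N$-dimensional normed space $E$ contains a linear isometric copy of every tangent space of $(M,F)$. Then $\lambda:=\lambda_F(M)$ is finite and $\D(M,F)\le nN\log_2(10n\lambda)$.
\end{lemma}

\begin{proof}
The number $\lambda$ is at most the reversibility of $E$. Each tangent norm is isometric to a norm $\nu(y)=\|Ay\|$ satisfying \eqref{eq:john}, where $A:\R^n\to E$ is linear. The columns of $A$ lie in the unit ball of the symmetric norm $\max\{\|w\|,\|-w\|\}$. By volume comparison, for $\tau\le1$ this ball splits into at most $(5/\tau)^N$ cells of diameter at most $\tau$.

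If corresponding columns of $A$ and $A'$ lie in the same cells, then $|\nu(y)-\nu'(y)|\le\sqrt n\,\tau|y|$, and so $\varrho(\nu,\nu')\le n\lambda\tau$. The tangent spaces are therefore covered by at most $(5n\lambda/\eps)^{nN}$ sets of diameter at most $\eps$.
\end{proof}

\begin{lemma}\label{lem:position}
Let $\cK_\Gamma$ be the set of $\Gamma$-bounded norms on $\R^n$ that are linearly isometric to a tangent norm of $(M,F)$, with the distance $\varrho$. Then $\D(\cK_\Gamma)\le C(n,\Gamma)(1+\D(M,F))$.
\end{lemma}

\begin{proof}
For $\eps\le1/2$, split $\cK_\Gamma$ into at most $\eps^{-\D(M,F)}$ classes of $d_{BM}$-diameter at most $\eps$. Fix $\nu_0$ in one class. For each $\nu$ in that class, choose $T$ with $\varrho(\nu_0\circ T,\nu)\le2\eps$. Then $\|T^{\pm1}\|\le e\Gamma^2$, and on such matrices the map $T\mapsto\nu_0\circ T$ is $C(n,\Gamma)$-Lipschitz. Hence the class splits into at most $(C/\eps)^{n^2}$ sets of $\varrho$-diameter at most $5\eps$.
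\end{proof}

The next lemma produces the labels. No continuity is required of them, which is why box dimension suffices.

\begin{lemma}\label{lem:labels}
Let $(J,\varrho)$ be a pseudometric space, and let $s,D\ge1$ be integers with $\D(J)\le D$. There is a map $\mu$ from $J$ to the closed unit ball of $\R^d$, $d=6sD$, such that
\[
|\mu(j)-\mu(j')|\ge2^{-10}\min\{1,\varrho(j,j')\}^{1/s},\qquad\forall j,j'\in J.
\]
\end{lemma}

\begin{proof}
For $k\ge0$ put $t_k:=8^{-2^k}$, so that $t_{k+1}=t_k^2$. Partition $J$ into at most $t_k^{-d}$ cells of diameter at most $t_k^{6s}$. A maximal $t_k$-separated subset of the unit ball has at least $t_k^{-d}$ points. Assign distinct points of this subset to distinct cells, and let $e_k(j)$ be the point assigned to the cell of $j$. Define
\[
\mu(j):=\sum_{k\ge0}t_k^2\,e_k(j).
\]
If $e_k(j)=e_k(j')$ for all $k$, then $\varrho(j,j')=0$. Otherwise, let $k$ be the first index at which they differ. Then
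\[
|\mu(j)-\mu(j')|\ge t_k^3-2\sum_{l>k}t_l^2\ge t_k^3-4t_k^4\ge t_k^3/2.
\]
For $k=0$ the last number is $2^{-10}$. For $k\ge1$ we have $\varrho(j,j')\le t_{k-1}^{6s}=t_k^{3s}$. The claim follows in both cases.
\end{proof}

\section{Embeddings into normed spaces}\label{sec:normed}

Subsection \ref{sub:patches} cuts the manifold into small cubes and constructs one finite-dimensional space of functions that serves all of them. Subsection \ref{sub:assembly} assembles the cubes and proves Theorem \ref{thm:normed}.

\subsection{Patches and peak functions}\label{sub:patches}

Put $Q_0:=[-1,1]^n$ and $Q:=[-3,3]^n$. Fix $\zeta\in C_0^\infty(\inte Q)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-2,2]^n$.

Suppose that $M$ is covered by charts in which $F$ is $\Gamma$-bounded. Since $M$ has covering dimension $n$, this cover has a locally finite refinement by relatively compact open sets $V_1,V_2,\dots$ that splits into $n+1$ subfamilies of pairwise disjoint sets (cf.~Ostrand \cite{Os}). Choose compact sets $K_k\subset V_k$ that still cover $M$. We identify each $V_k$ with its coordinate image.

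Given small numbers $\delta_k>0$, a \emph{patch} is a cube $p+\delta_kQ$ with $p\in\delta_k\mathbb Z^n$ whose \emph{core} $p+\delta_kQ_0$ meets $K_k$. We always take $\delta_k$ so small that these cubes lie in a fixed compact subset of $V_k$. The patches form a locally finite family, indexed by a set $J$ of pairs $j=(k,p)$, and their cores cover $M$.

The \emph{colour} of $j$ is the pair formed by the subfamily containing $V_k$ and the class of $p/\delta_k$ in $(\mathbb Z/7)^n$. There are $(n+1)7^n$ colours, and distinct patches of one colour are disjoint. On the patch $j$ we write
\[
\delta_j:=\delta_k,\qquad z_j(x):=\frac{x-p}{\delta_k}\in Q,\qquad F_j(z,y):=F(p+\delta_kz,y).
\]
For $\phi\in C_0^\infty(\inte Q)$, the function $\delta_j\phi(z_j)$ extends smoothly by zero to $M$. Its derivative along a vector with chart components $y$ is $d\phi(z_j)y$.

\begin{lemma}\label{lem:peak}
There are constants $c,C>0$ and a finite-dimensional space $\cP\subset C_0^\infty(\inte Q)$, depending only on $n$ and $\Gamma$, with the following properties.
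\begin{enumerate}[\rm (i)]
\item $\cP$ contains the product of $\zeta$ with every polynomial of degree at most $3$.
\item For every $\Gamma$-bounded norm $\nu$, every $z_0\in Q_0$ and every $\xi$ with $\nu^*(\xi)=1$, some $\phi\in\cP$ satisfies
\[
\|\phi\|_{C^3}\le C,\qquad d\phi(z_0)=\xi,\qquad \nu^*(d\phi(z))\le1-c|z-z_0|^2\quad\text{on }Q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=z-z_0\in[-4,4]^n$. Let $\chi(v):=\exp(1-(1-|v|^2)^{-1})$ for $|v|<1$, and $\chi(v):=0$ otherwise. Then $1-\chi\ge c_1|v|^2$ and $|d\chi|\le C_1|v|$. For a unit vector $e$ and $\tau>0$, set
\[
\psi_{z_0,e}(z):=\tau\,\chi(v)\arctan\big(\langle e,v\rangle/\tau\big),\qquad s:=\min\{1,|\langle e,v\rangle|/\tau\}.
\]
We have $d\psi_{z_0,e}=\kappa e+\eta$, where $\kappa=\chi/(1+\langle e,v\rangle^2/\tau^2)\ge0$ and
\[
1-\kappa\ge\max\{c_1|v|^2,s^2/2\}\ge c_2(|v|^2+s^2),\qquad |\eta|\le2C_1\tau s|v|.
\]
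Fix $\tau$ with $2C_1\Gamma^2\tau\le c_2$, and take $e=\xi/|\xi|$. Since $|\xi|\le\Gamma$,
\begin{equation}\label{eq:peak}
\nu^*\big(|\xi|\,d\psi_{z_0,e}\big)\le\kappa+\Gamma^2|\eta|\le1-\tfrac12c_2|v|^2.
\end{equation}

The functions $\psi_{z_0,e}$ form a compact subset of $C^3(Q)$. Choose a finite $\eps$-net in this set, and let $\cP$ be spanned by the net and the functions in (i). Given $\psi=\psi_{z_0,e}$, take a member $\psi'$ of the net within $\eps$ of it. Add to $\psi'$ the product of $\zeta$ with the second-order Taylor polynomial of $\psi-\psi'$ at $z_0$.

The resulting function $\psi''\in\cP$ has the same $2$-jet as $\psi$ at $z_0$, and $\|\psi''-\psi\|_{C^3}\le C(n)\eps$. Thus $|d\psi''-d\psi|\le C(n)\eps|v|^2$. If $\eps=\eps(n,\Gamma)$ is small, \eqref{eq:peak} shows that $\phi:=|\xi|\psi''$ satisfies (ii) with $c=c_2/4$.
\end{proof}

On a small patch, the same space $\cP$ handles a variable norm exactly.

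\begin{lemma}\label{lem:variable}
For each $k$, the following holds once $\delta_k$ is small enough. For every patch $j=(k,p)$, every $z_0\in Q_0$ and every $y_0\ne0$, there is $\phi\in\cP$ such that
\[
d\phi(z)y\le F_j(z,y),\qquad\forall (z,y)\in Q\times\R^n,
\]
with equality at $(z_0,y_0)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_k$ and $v=z-z_0$. The constants in $O(\cdot)$ may depend on $k$, but not on $\delta,p,z_0,y_0$. Let $\xi:=\partial_yF_j(z_0,y_0)$ and $H:=F_j^{*2}$. Then $H(z_0,\xi)=1$ and $\xi(y_0)=F_j(z_0,y_0)$. Lemma \ref{lem:peak} gives $\phi_0\in\cP$ with
\[
d\phi_0(z_0)=\xi,\qquad H(z_0,d\phi_0(z))\le1-c|v|^2.
\]

Put $b:=\frac12\partial_zH(z_0,\xi)=O(\delta)$ and $u:=\frac12\partial_\eta H(z_0,\xi)$, so that $\xi(u)=1$. The symmetric bilinear form
\[
S:=-b\otimes\xi-\xi\otimes b+b(u)\,\xi\otimes\xi
\]
satisfies $S=O(\delta)$ and $S(u,\cdot)=-b$. Let $\phi_1:=\frac12\zeta(z)S(v,v)\in\cP$ and $\phi:=\phi_0+\phi_1$. Then $d\phi(z_0)=\xi$ and $d\phi_1=S(v,\cdot)+O(\delta|v|^2)$.

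The segment from $(z_0,d\phi_0(z))$ to $(z,d\phi(z))$ stays within $O(|v|)$ of $(z_0,\xi)$. Each $z$-derivative of $H$ carries a factor $\delta$. So Remark \ref{rem:dual} gives $\partial_zH=2b+O(\delta|v|)$ and $\partial_\eta H=2u+O(|v|)$ along this segment. Integrating along it, we get
\[
H(z,d\phi(z))-H(z_0,d\phi_0(z))=2b(v)+2S(v,u)+O(\delta|v|^2)=O(\delta|v|^2).
\]
For small $\delta$ it follows that $H(z,d\phi(z))\le1$ on $Q$, which is the assertion.
\end{proof}

\subsection{Construction of the embedding}\label{sub:assembly}

Let $\Phi:\R^n\to\R^{\dim\cP}$ be a map whose components form a basis of $\cP$.

\begin{proof}[Proof of Theorem \ref{thm:normed}]
The necessity and the lower bound follow from Lemma \ref{lem:lower}. Conversely, let $\D:=\D(M,F)<+\infty$. Then $\lambda_F(M)<+\infty$, and we use patches with $\Gamma=2\sqrt n\,\lambda_F(M)$. Below, $C$ depends only on $n$ and $\Gamma$.

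\smallskip
\textbf{Step 1. The entropy of the patches.} Give $J$ the pseudometric
\[
\varrho(j,j'):=\sup_{z\in Q}\varrho\big(F_j(z,\cdot),F_{j'}(z,\cdot)\big),
\]
and put $\nu_j:=F_j(0,\cdot)\in\cK_\Gamma$. For fixed $k$, there are $O(\delta_k^{-n})$ patches $j=(k,p)$, and they satisfy $\varrho(F_j(z,\cdot),\nu_j)=O(\delta_k)$. Hence we may choose $\delta_k\le4^{-k-46}$ so small that Lemma \ref{lem:variable} applies, that there are at most $\delta_k^{-n-1}$ such patches, and that
\begin{equation}\label{eq:error}
\varrho(F_j(z,\cdot),\nu_j)\le\delta_k^{1/2}\le2^{-46},\qquad\forall z\in Q.
\end{equation}

Let $\eps\le1/2$. By \eqref{eq:error}, the patches with $\delta_k\le\eps^2$ are covered by $\cN(\cK_\Gamma,\eps)$ sets of diameter at most $3\eps$. Fewer than $1/\eps$ indices $k$ have $\delta_k>\eps^2$, and each of them contributes at most $\eps^{-2n-2}$ patches. Therefore
\[
\cN(J,3\eps)\le\cN(\cK_\Gamma,\eps)+\eps^{-2n-3},
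\]
and Lemma \ref{lem:position} gives $\D(J)\le C(1+\D)$.

\smallskip
\textbf{Step 2. The labels.} Partition the compact space of all $\Gamma$-bounded norms into at most $C$ cells of diameter at most $2^{-45}$. Refine the colouring by recording the cell of $\nu_j$. There are still at most $C$ colours, and by \eqref{eq:error} two patches of one colour satisfy $\varrho(j,j')\le2^{-44}$.

Lemma \ref{lem:labels} with $s=4$ provides labels $\mu_j$ in the unit ball of $\R^d$, where $d\le C(1+\D)$. For patches of one colour we have $\frac14|\mu_j-\mu_{j'}|^2\ge2^{-22}\varrho(j,j')^{1/2}\ge\varrho(j,j')$, and hence
\begin{equation}\label{eq:damping}
0\le1-\tfrac14|\mu_j-\mu_{j'}|^2\le e^{-\varrho(j,j')}.
\end{equation}

\smallskip
\textbf{Step 3. The map and the norm.} For each colour $i$, define
\[
f_i:=\sum_{j\text{ of colour }i}\delta_j\,\big(1,\mu_j,|\mu_j|^2\big)\otimes\Phi(z_j):M\to\R^{d+2}\otimes\R^{\dim\cP}.
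\]
Let $h$ be an isometric embedding of the Binet--Legendre metric, as in Theorem \ref{thm:nash}. Its only purpose is to make $f:=((f_i)_i,h)$ an embedding, which is proper when $F$ is forward complete. The target of $f$ has dimension at most $C(1+\D)$.

Let $E$ be the linear span of $df(TM)$. After a translation, $f(M)\subset E$. Let $B$ be the closed convex hull of $df(\{F\le1\})$. Since $|df(y)|\le CF(x,y)$, the set $B$ is compact. It contains segments centred at the origin in directions that span $E$, so it is a neighbourhood of the origin in $E$. Thus $B$ is the unit ball of a norm on $E$, which is symmetric if $F$ is reversible. By construction, $\|df(y)\|\le F(x,y)$.

For the opposite inequality, fix $(x_0,y_0)$ with $y_0\ne0$. Choose a patch $j$ whose core contains $x_0$, and let $i$ be its colour. Take $\phi\in\cP$ from Lemma \ref{lem:variable}, with $z_0=z_j(x_0)$. The function $\mu\mapsto1-\frac14|\mu-\mu_j|^2$ is linear in $(1,\mu,|\mu|^2)$. So there is a linear functional $\ell$, depending only on the $i$th component, such that on every patch $j'$ of colour $i$,
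\[
\ell(df(y))=\big(1-\tfrac14|\mu_{j'}-\mu_j|^2\big)\,d\phi(z_{j'})y
\le e^{-\varrho(j,j')}F_j(z_{j'},y)\le F_{j'}(z_{j'},y)=F(x,y).
\]
Here we used \eqref{eq:damping}. Outside these patches, $\ell\circ df=0$. Hence $\ell\le1$ on $B$, and
\[
\|df(y_0)\|\ge\ell(df(y_0))=F(x_0,y_0).\qedhere
\]
\end{proof}

\section{Embeddings into Minkowski spaces}\label{sec:minkowski}

The convex hull used above need not be smooth or strictly convex. In Subsection \ref{sub:universal} we build a regular target for all metrics that vary smoothly within a fixed family. Subsection \ref{sub:pointwise} shows that smooth variation can always be arranged by enlarging the family.

\subsection{A universal target}\label{sub:universal}

We need a criterion for a compact set to lie on the unit sphere of a Minkowski norm. Its proof is deferred to Appendix \ref{app:convex}.

\begin{lemma}\label{lem:ovaloid}
Let $2\le r\le\infty$. Let $\Sigma\subset\R^N$ be compact, and suppose that the origin lies strictly between two of its points. Assume that $\Sigma$ is covered by open sets $U_\alpha$ carrying $C^r$ functions $G_\alpha$ such that, for every $w\in\Sigma\cap U_\alpha$,
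\[
G_\alpha(w)=1,\qquad\Hess G_\alpha(w)>0,\qquad dG_\alpha(w)(w'-w)<0\quad\forall w'\in\Sigma\setminus\{w\}.
\]
Then some $C^r$ Minkowski norm on $\R^N$ equals $1$ on $\Sigma$. It can be taken symmetric if $\Sigma=-\Sigma$.
\end{lemma}

\begin{definition}
A Finsler manifold $(M,F)$ is \emph{modelled} on a compact $C^r$ family $(\Theta,P)$ if every $x_0\in M$ lies in a chart $V$ in which $F(x,y)=\Theta(\theta(x),y)$, for a smooth map $\theta:V\to O$ with $\theta(x_0)\in P$.
\end{definition}

\begin{theorem}\label{thm:family}
For every compact $C^r$ family, where $2\le r\le\infty$, there is a $C^r$ Minkowski space into which all manifolds modelled on the family embed isometrically.
\end{theorem}

\begin{proof}
Choose compact sets $P_1,P_2\subset O\subset\R^d$ with $P\subset\inte P_1$ and $P_1\subset\inte P_2$. Let $g_\theta$ be a small fixed multiple of the Binet--Legendre metric of $\Theta(\theta,\cdot)$. Then
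\[
\Psi(\theta,y)^2:=\Theta(\theta,y)^2-g_\theta(y,y)
\]
defines a $C^r$ family of Minkowski norms for $\theta$ near $P_2$. Fix $\Gamma$ such that $\Theta$ and $\Psi$ are $\Gamma$-bounded for $\theta\in P_2$, and take $\cP$ from Lemma \ref{lem:peak}.

\smallskip
\textbf{Step 1. Supporting functionals.} We claim that there is an integer $L\ge1$ with the following property. For all $\theta_0\in P_1$, $z_0\in Q_0$ and $y_0\ne0$, there exist $\phi\in\cP$ and a polynomial $a$ of degree at most $2L$ such that
\begin{equation}\label{eq:support}
a(\theta)\,d\phi(z)y\le\Psi(\theta,y)\quad\text{on }P_2\times Q\times\R^n,\quad\text{with equality at }(\theta_0,z_0,y_0).
\end{equation}

Apply Lemma \ref{lem:peak} to $\nu=\Psi(\theta_0,\cdot)$ and $\xi=\partial_y\Psi(\theta_0,y_0)$. Put $H:=\Psi^{*2}$, $b:=\partial_\theta H(\theta_0,\xi)$ and $\Delta:=\theta-\theta_0$. With constants independent of $(\theta_0,z_0,y_0)$,
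\begin{align*}
H(\theta,d\phi(z))&\le1-c|z-z_0|^2+b(\Delta)+C|\Delta|\big(|z-z_0|+|\Delta|\big)\\
&\le1+b(\Delta)+C'|\Delta|^2=:1+2q(\theta).
\end{align*}
The first inequality follows from Remark \ref{rem:dual} for small $|\Delta|$, and from boundedness for the other $\theta\in P_2$. Thus $\Psi^*(\theta,d\phi(z))\le e^{q(\theta)}$. Let $L$ exceed the uniform bound for $|q|$ on $P_2$, and set $a:=(1-q/L)^L$. Then $0\le a\le e^{-q}$ on $P_2$ and $a(\theta_0)=1$, which proves \eqref{eq:support}.

Let $\Lambda(\theta)$ be the vector of all monomials of degree at most $2L$, and put
\[
\sigma(\theta,z,y):=\Lambda(\theta)\otimes d\Phi(z)y.
\]
The left side of \eqref{eq:support} equals $\ell\circ\sigma$ for a linear functional $\ell$.

\smallskip
\textbf{Step 2. The embeddings.} Let $M$ be modelled on $(\Theta,P)$, and let $t\in(0,1]$. By naturality, the forms $g_\theta$ define a smooth Riemannian metric $g$ on $M$, and $c_0F^2\le g\le F^2$ for a constant $c_0>0$ independent of $M$. Cover $M$ by model charts on which $\theta$ takes values in $P_1$. Choose the patches so small that $|\theta-\theta_j|\le t$ on the patch $j$, where $\theta_j$ is the value of $\theta$ at its centre. For each of the $(n+1)7^n$ colours $i$, put
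\[
f_i:=\sum_{j\text{ of colour }i}\delta_j\,\Lambda(\theta_j)\otimes\Phi(z_j),\qquad
\omega_i:=\sum_{j\text{ of colour }i}\zeta(z_j)\,\frac{\theta-\theta_j}{t}.
\]
In each term, $\theta$ is the map belonging to the chart of that patch. After multiplying $\Phi$ by a constant independent of $M$ and $t$, we have $\sum_i|df_i|^2\le g/2$.

The maps $\omega_i$ have $I:=(n+1)7^nd$ scalar components $\omega^1,\dots,\omega^I$ in total. These are smooth, with values in $[-1,1]$. By Theorem \ref{thm:nash}, there are embeddings $h_0,\dots,h_I:M\to\R^{N_0}$ with
\[
|dh_l|^2=\frac{2+\omega^l}{8I}\,g\quad(1\le l\le I),\qquad
|dh_0|^2=g-\sum_i|df_i|^2-\sum_{l=1}^I|dh_l|^2\ge\frac g8.
\]
Then $f:=((f_i)_i,h_0,\dots,h_I)$ embeds $M$ into a Euclidean space $W$ that does not depend on $M$ or $t$, and $|df|^2=g$. The embedding can be taken proper if $F$ is forward complete.

For $w\in W$, let $w_i$ and $\hat w_l$ denote the components corresponding to $f_i$ and $h_l$. If $w=df_x(y)\ne0$, then
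\[
\omega^l(x)=8I\,|\hat w_l|^2/|w|^2-2.
\]
Hence $\omega_i(x)=\Omega_i(w)$, where $\Omega_i:W\setminus\{0\}\to\R^d$ is a smooth map independent of $M$ and $t$.

Let $\Sigma_t$ be the closure of the union of the sets $df(\{F=1\})$, over all modelled manifolds and all the above choices with this value of $t$. Let $\Sigma_0$ be the set of limits of sequences $w^k\in\Sigma_{t_k}$ with $t_k\to0^+$. All these sets are compact subsets of $\{c_0\le|w|^2\le1\}$.

For $t\in[0,1]$, $w\in\Sigma_t$ and each colour $i$, either $w_i=0$ or
\begin{equation}\label{eq:structure}
\begin{gathered}
w_i=\sigma(\theta,z,y),\qquad \Psi(\theta',y)^2+|w|^2=1,\\
|\theta'-\theta|\le t,\qquad\zeta(z)(\theta'-\theta)=t\,\Omega_i(w),
\end{gathered}
\end{equation}
for some $\theta,\theta'\in P_1$, $z\in Q$ and $\Gamma^{-1}\le|y|\le\Gamma$. Moreover, for at least one colour, \eqref{eq:structure} holds with $z\in Q_0$. Indeed, for $w=df_x(y)$ with $x$ in the patch $j$, take $\theta=\theta_j$, $\theta'=\theta(x)$ and $z=z_j(x)$. The general case follows by compactness.

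\smallskip
\textbf{Step 3. Local equations.} Fix $w^0\in\Sigma_0$. Choose a colour $i$ and a triple $(\theta_0,z_0,y_0)$ with $z_0\in Q_0$ for which \eqref{eq:structure} holds at $w^0$ with $t=0$.

Near this triple, Lemma \ref{lem:peak}/(i) shows that the coordinates of $y$, of $z\otimes y+y\otimes z$ and of $\theta\otimes y$ are linear functions of $\sigma(\theta,z,y)$. Since $y_0\ne0$, they determine $(\theta,z,y)$ by rational formulas. Hence $w^0_i\ne0$, and there is a smooth map $\pi$, defined near $w^0_i$, such that $\pi\circ\sigma$ is the identity near $(\theta_0,z_0,y_0)$.

No other triple with $z\in Q$ is mapped to $w^0_i$. For such a triple we would have $d\phi(z)y=d\phi(z_0)y_0$ for all $\phi\in\cP$. The choice $\phi(v)=\zeta(v)|v-z|^2\langle y_0,v-z_0\rangle$ gives $0=|z_0-z|^2|y_0|^2$. So $z=z_0$, and then $y=y_0$ and $\theta=\theta_0$.

By compactness, if $w\in\Sigma_t$ is close to $w^0$, the triple in \eqref{eq:structure} is close to $(\theta_0,z_0,y_0)$. It therefore equals $\pi(w_i)$. It also has $\zeta(z)=1$, so that $\theta'=\theta+t\Omega_i(w)$.

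Let $\ell$ be the functional of Step 1 for $(\theta_0,z_0,y_0)$, and put $m:=\Psi(\theta_0,y_0)>0$. For $w\in W$ near $w^0$ and small $t\ge0$, write $(\theta,z,y)=\pi(w_i)$ and define
\[
G_t(w):=\Psi\big(\theta+t\Omega_i(w),y\big)^2+|w|^2+2m\,\ell\big(w_i-\sigma(\theta,z,y)\big).
\]
These functions are $C^r$, and $G_t\to G_0$ in $C^2$ as $t\to0$. By the preceding paragraph, $G_t=1$ on $\Sigma_t$ near $w^0$.

We can write $G_0(w)=R(w)+T(\pi(w_i))$, where
\[
R(w):=|w|^2+2m\,\ell(w_i)-m^2,\qquad T:=\Psi^2-2m\,\ell\circ\sigma+m^2.
\]
By \eqref{eq:support}, $T\ge(\Psi-m)^2\ge0$ near $(\theta_0,z_0,y_0)$, and $T$ vanishes at that point. Consequently
\[
dG_0(w^0)=dR(w^0),\qquad \Hess G_0(w^0)\ge2\,\mathrm{Id}.
\]
Furthermore, $R(w^0)=1$ and $R\le1$ on all of $\Sigma_0$. The inequality is clear if $w_i=0$. Otherwise \eqref{eq:support} and \eqref{eq:structure} give $R(w)\le|w|^2+\Psi(\theta,y)^2=1$. Expanding the quadratic $R$ at $w^0$, we obtain
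\begin{equation}\label{eq:gap}
dG_0(w^0)(w'-w^0)\le-|w'-w^0|^2,\qquad\forall w'\in\Sigma_0.
\end{equation}

\smallskip
\textbf{Step 4. The norm.} Choose an open ball $U$ about $w^0$ such that, for all small $t$, we have $\Hess G_t>0$ on $U$ and $G_t=1$ on $\Sigma_t\cap U$. We claim that there is a smaller ball $U'$ about $w^0$ such that, for all small $t>0$,
\[
dG_t(w)(w'-w)<0,\qquad\forall w\in\Sigma_t\cap U',\ w'\in\Sigma_t\setminus\{w\}.
\]
For $w'\in U$ this follows from strict convexity. If it failed along a sequence with $t\to0$, $w\to w^0$ and $w'\notin U$, then a limit point of the $w'$ would lie in $\Sigma_0\setminus U$ and violate \eqref{eq:gap}.

Finitely many of the balls $U'$ cover $\Sigma_0$. They also cover $\Sigma_t$ for small $t$. Fix one such $t>0$. Lemma \ref{lem:ovaloid} yields a $C^r$ Minkowski norm on $W$ that equals $1$ on $\Sigma_t$. Every embedding constructed in Step 2 with this $t$ is isometric for that norm.

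If only reversible manifolds are used to define $\Sigma_t$, then $\Sigma_t=-\Sigma_t$ and the norm can be taken symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
We may assume that $\dim E\ge n$. Fix an inner product on $E$. Let $O$ be the set of injective linear maps $A:\R^n\to E$, let $P$ be the set of those with orthonormal columns, and put
\begin{equation}\label{eq:stiefel}
\Theta(A,y):=\|Ay\|.
\end{equation}
By hypothesis, near any $x_0\in M$ we have $F(x,y)=\Theta(A(x),y)$ with $A$ smooth. A linear change of the chart gives $A(x_0)\in P$. Now apply Theorem \ref{thm:family}.
\end{proof}

\subsection{From pointwise conditions to smooth models}\label{sub:pointwise}

\begin{lemma}\label{lem:selection}
Under condition {\rm(iii)} of Theorem \ref{thm:minkowski}, $(M,F)$ is modelled on some compact $C^r$ family.
\end{lemma}

\begin{proof}
The reversibility is finite. So we may take $\Gamma$-bounded charts $V_k$ and compact sets $K_k$ as in Subsection \ref{sub:patches}, with each $V_k$ identified with a subset of $Q_0$. For $p\in K_k$ we can write
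\begin{equation}\label{eq:pointwise}
F(p,y)=\Theta(\theta,Ty),\qquad\theta\in P,\quad T\in\mathcal T,
\end{equation}
where $\mathcal T\subset GL(n,\R)$ is a fixed compact set.

Choose $\eta_k\in C_0^\infty(V_k)$ equal to $1$ on $K_k$. Choose also $\chi_k\in C_0^\infty(\R)$ with pairwise disjoint supports and $\chi_k(1/k)=1$. Using the $k$th chart, define
\[
\mathcal E_k(s,p,z,y):=\chi_k(s)\,\eta_k(p)\,\zeta(z)\big[F^2(p+\tau_kz,y)-F^2(p,y)\big].
\]
As $\tau_k\to0$, this function tends to zero with all its derivatives, uniformly on $\{1/2\le|y|\le2\}$. Choose $\tau_k>0$ so that its $C^{k+1}$ norm there is at most $2^{-k}\eps$. Then $\sum_k\mathcal E_k$ is smooth for $y\ne0$. For small $\eps$, the formula
\[
\widetilde\Theta\big((\theta,T,s,p,z),y\big)^2:=\Theta(\theta,Ty)^2+\sum_k\mathcal E_k(s,p,z,y)
\]
defines a $C^r$ family of Minkowski norms near the compact set $\widetilde P:=P\times\mathcal T\times[0,1]\times Q_0\times\{0\}$.

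Given $p\in K_k$, take $\theta$ and $T$ from \eqref{eq:pointwise}. For $x$ near $p$,
\[
F(x,y)=\widetilde\Theta\Big(\big(\theta,T,1/k,p,(x-p)/\tau_k\big),y\Big).
\]
The parameter is smooth in $x$ and lies in $\widetilde P$ at $x=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minkowski}]
The implication (i)$\Rightarrow$(ii) is immediate, and the family \eqref{eq:stiefel} gives (ii)$\Rightarrow$(iii). Lemma \ref{lem:selection} and Theorem \ref{thm:family} give (iii)$\Rightarrow$(i). Lemma \ref{lem:lower} and \eqref{eq:stiefel} give (ii)$\Rightarrow$(iv).

It remains to prove (iv)$\Rightarrow$(iii) for $r<\infty$. Choose copies of the tangent norms in the given compact set, and let $\cK$ be the closure of the set of these copies. By Lemma \ref{lem:position}, $\D(\cK,\varrho)<+\infty$. In what follows, function norms are taken on $Y:=\{1/2\le|y|\le2\}$.

Lemma \ref{lem:labels} with $s=r(r+1)$ gives a bounded map $\mu:\cK\to\R^d$ such that
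\[
\|\nu^2-\nu'^2\|_{C^0}\le C|\mu(\nu)-\mu(\nu')|^{r(r+1)}.
\]
Hence $\mu(\nu)\mapsto\nu^2$ extends to a map $\theta\mapsto u_\theta$ on the compact set $P:=\overline{\mu(\cK)}$, satisfying the same estimate. This map is continuous into $C^r$, because the $C^0$ and $C^r$ topologies agree on the compact set $\cK$. The interpolation inequality $\|u\|_{C^{r-1}}\le C\|u\|_{C^0}^{1/r}\|u\|_{C^r}^{1-1/r}$ gives
\begin{equation}\label{eq:flat}
\|u_\theta-u_{\theta'}\|_{C^{r-1}}\le C|\theta-\theta'|^{r+1}.
\end{equation}

On $P\times Y$, consider the field of $r$-jets whose pure $y$-derivatives are those of $u_\theta$ and whose other entries vanish. For $|\gamma|\le r$, the Taylor remainder of the entry $\partial_y^\gamma u_\theta$ between $(\theta,y)$ and $(\theta',y')$ equals
\[
\partial_y^\gamma(u_{\theta'}-u_\theta)(y')+o\big(|y-y'|^{r-|\gamma|}\big),
\]
uniformly. This is $o\big((|\theta-\theta'|+|y-y'|)^{r-|\gamma|}\big)$, by \eqref{eq:flat} if $|\gamma|<r$ and by continuity if $|\gamma|=r$. All other remainders vanish.

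These are the hypotheses of Whitney's extension theorem \cite{Wh}. It provides a $C^r$ function $U$ on $\R^d\times\R^n$ with $U(\theta,y)=u_\theta(y)$ on $P\times Y$. For $\theta$ near $P$, the formula $\Theta(\theta,y)^2:=|y|^2U(\theta,y/|y|)$ defines the required family.
\end{proof}

\section{Role of the entropy}\label{sec:examples}

We now apply the criteria to concrete metrics.

\begin{proof}[Proof of Corollary \ref{cor:examples}]
\textbf{(i)} Bartelme\ss--Matveev \cite{BM} proved that a Finsler manifold with mutually isometric tangent spaces carries a smooth affine connection whose parallel transport preserves $F$. Transport along the rays of a chart gives the local maps required in Theorem \ref{thm:universal}.

\textbf{(ii)} Write $F=\alpha(1+\beta/\alpha)^k$ with $k\in\{1,2\}$. The norms $|y|(1+by^1/|y|)^k$, $|b|<1$, form a smooth family of Minkowski norms. The tangent norm at $x$ is isometric to the member with $b=\|\beta_x\|_\alpha$, and its reversibility is $((1+b)/(1-b))^k$. So Theorem \ref{thm:minkowski}/(iii) applies if $\sup\|\beta\|_\alpha<1$, while otherwise $\lambda_F(M)=+\infty$.

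\textbf{(iii)} In \eqref{eq:berwald} we have $2\beta=du$ with $u=(1-|x|^2)^{-1}$. The difference
\[
\mathsf B-du=\alpha+\beta^2/\alpha=\tfrac12\big(\mathsf B(x,y)+\mathsf B(x,-y)\big)
\]
is a Finsler metric. Its tangent norms are isometric to $|y|+b^2(y^1)^2/|y|$ with $b=|x|\in[0,1)$. They lie on a Lipschitz curve of finite length, so Theorem \ref{thm:normed} applies.

Now let $\mathsf F$ be the Funk metric of $\Omega$, defined by $x+y/\mathsf F(x,y)\in\partial\Omega$. Write $\Omega=\{\rho>0\}$, where $\rho$ is smooth and $\Hess\rho<0$ on $\overline\Omega$. For $|y|=1$, put $L:=1/\mathsf F(x,y)$ and $\rho':=d\rho_x(y)$. Taylor's formula gives
\[
0=\rho+L\rho'-L^2q,\qquad q=-\tfrac12\Hess\rho_x(y,y)+O(L),\qquad c\le q\le C.
\]
Solving this quadratic equation, we find that $L\le C(\rho'^2+\rho)^{1/2}$ and
\[
F_0:=\mathsf F+\tfrac12d\ln\rho=\frac{\sqrt{\rho'^2+4\rho q}}{2\rho}\ge c.
\]
Being positive and differing from $\mathsf F$ by a $1$-form, $F_0$ is a Finsler metric.

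Replacing $q$ by $-\frac12\Hess\rho_x(y,y)$ turns $F_0(x,\cdot)$ into a Euclidean norm, with relative error at most $C\rho L/(\rho'^2+\rho)\le C\sqrt\rho$. So the tangent norms over $\{\rho\le\eps^2\}$ form a set of $d_{BM}$-diameter $O(\eps)$.

If $\rho(x)\ge\eps^2$, then the unit ball $\Omega-x$ of $\mathsf F(x,\cdot)$ contains a Euclidean ball of radius $c\eps^2$ about the origin. Hence $\mathsf F(\cdot,y)$ and $F_0(\cdot,y)$ are $C\eps^{-4}$-Lipschitz on this region. Covering it by $O(\eps^{-5n})$ cubes of side $\eps^5$ shows that $\D(\Omega,F_0)<+\infty$.

The Hilbert metric equals $\frac12(F_0(x,y)+F_0(x,-y))$, and symmetrization does not increase $d_{BM}$. Thus Theorem \ref{thm:normed} applies to both metrics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
\textbf{(i)} The norms $F(x,\cdot)$ are $\Gamma$-bounded for some $\Gamma$. Those with $|x|\ge\eps^{-1/a}$ lie within $O(\eps)$ of the Euclidean norm. The ball $\{|x|\le\eps^{-1/a}\}$ is covered by $O(\eps^{-n(1+(b+1)/a)})$ cubes of side $\eps^{1+b/a}$, and on each cube the norm varies by $O(\eps)$. Hence $\D(\R^n,F)<+\infty$.

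\textbf{(ii)} Choose linearly independent, even, $2$-homogeneous smooth functions $u_1,u_2,\dots$ on $\R^n\setminus\{0\}$. For $k\ge1$ and a large integer $m=m_k$, consider the $m^k$ functions
\[
u_{k,t}:=m^{-2}\sum_{l=1}^kt_lu_l,\qquad t\in\{1,\dots,m\}^k.
\]
On the unit sphere, they and their derivatives of order at most $k+1$ are bounded by $C_k/m$. Their mutual uniform distances are at least $c_km^{-2}$.

Choose $m^k$ disjoint unit balls, with centres $x_{k,t}$, in the shell $\{m^k\le|x|\le6m^k\}$. With the bump function $\chi$ from the proof of Lemma \ref{lem:peak}, set
\[
F^2(x,y):=|y|^2+\sum_{k,t}\chi(x-x_{k,t})\,u_{k,t}(y).
\]
By hypothesis, $m\,\omega(6m^k)\to+\infty$ as $m\to\infty$. Fix a small $\tau>0$. We may therefore choose the $m_k$ successively so large that:
\begin{itemize}
\item the shells are disjoint;
\item each term in the $k$th shell, with its derivatives of order at most $k+1$, is bounded by $\tau\,\omega(6m_k^k)$ on $\{|y|=1\}$;
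\item for fixed $k$, the norms $F(x_{k,t},\cdot)$ have mutual $\varrho$-distances greater than $m_k^{-3}$.
\end{itemize}
For small $\tau$, the function $F$ is a reversible Finsler metric with the stated decay. It is $2$-bounded, and hence complete. The last property gives $\D(\cK_2)\ge k/3$ for every $k$. By Lemma \ref{lem:position}, $\D(\R^n,F)=+\infty$, so Theorem \ref{thm:normed} excludes an embedding.
\end{proof}

\appendix
\section{Compact subsets of strongly convex hypersurfaces}\label{app:convex}

For compact submanifolds, a statement like Lemma \ref{lem:ovaloid} is due to Ghomi \cite{Gh1}. The smoothing at the end of the proof follows \cite{Gh2}.

\begin{proof}[Proof of Lemma \ref{lem:ovaloid}]
We may assume that the cover is finite. Choose $\chi_\alpha\in C_0^\infty(U_\alpha)$ with $\sum\chi_\alpha^2=1$ near $\Sigma$. For a constant $A>0$, put
\[
\overline G:=\sum_\alpha\chi_\alpha^2G_\alpha,\qquad G:=\overline G+A\sum_\alpha\chi_\alpha^2(G_\alpha-\overline G)^2.
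\]
On $\Sigma$ we have $G=1$ and $dG=\sum\chi_\alpha^2\,dG_\alpha$. Hence
\begin{equation}\label{eq:strict}
dG(w)(w'-w)<0\qquad\text{for distinct }w,w'\in\Sigma.
\end{equation}
At a point of $\Sigma$, let $v$ be a unit vector and put $e_\alpha:=\chi_\alpha(dG_\alpha-d\overline G)(v)$. Since $\sum\chi_\alpha\,d\chi_\alpha=0$,
\begin{align*}
\Hess G(v,v)&=\sum_\alpha\Big[\chi_\alpha^2\Hess G_\alpha(v,v)+4\,d\chi_\alpha(v)\,e_\alpha+2Ae_\alpha^2\Big]\\
&\ge\sum_\alpha\chi_\alpha^2\Hess G_\alpha(v,v)-\frac2A\sum_\alpha d\chi_\alpha(v)^2.
\end{align*}
Fix $A$ so large that $\Hess G>0$ on $\Sigma$.

There are now $c>0$ and a compact neighbourhood $Z$ of $\Sigma$ such that
\[
G(w')\ge G(w)+dG(w)(w'-w)+c|w'-w|^2,\qquad\forall w,w'\in Z.
\]
For pairs closer than a fixed small distance, this follows from the Hessian bound. For the other pairs, it follows from \eqref{eq:strict} and compactness. Therefore
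\[
\widetilde G(w'):=\max_{w\in Z}\big[G(w)+dG(w)(w'-w)+c|w'-w|^2\big]
\]
extends $G|_Z$ to $\R^N$, and $\widetilde G-c|\cdot|^2$ is convex.

The mollifications $\widetilde G_\tau$ have Hessian at least $2c\,\mathrm{Id}$, and they converge to $G$ in $C^2$ on compact subsets of $\inte Z$. Take $\chi\in C_0^\infty(\inte Z)$ equal to $1$ near $\Sigma$. For small $\tau$, the function
\[
\widehat G:=\widetilde G_\tau+\chi\,(G-\widetilde G_\tau)
\]
is $C^r$, equals $1$ on $\Sigma$, and has Hessian at least $c\,\mathrm{Id}$ on $\R^N$. If $\Sigma=-\Sigma$, we replace it by its even part.

The origin lies strictly between two points of $\Sigma$, so $\widehat G(0)<1$. Thus $\{\widehat G\le1\}$ is a compact convex neighbourhood of the origin. Its boundary is a $C^r$ hypersurface with positive definite second fundamental form, and it contains $\Sigma$. The gauge of this body is the required norm.
\end{proof}

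\begin{thebibliography}{99}

\bibitem{BCS} D. Bao, S. S. Chern and Z. Shen, \emph{An introduction to Riemann--Finsler geometry}, Springer, 2000.

\bibitem{BM} N. Bartelme\ss\ and V. S. Matveev, \emph{Monochromatic metrics are generalized Berwald}, Differential Geom. Appl. \textbf{58} (2018), 264--271.

\bibitem{Be} C. Bessaga, \emph{A note on universal Banach spaces of a finite dimension}, Bull. Acad. Polon. Sci. \textbf{6} (1958), 97--101.

\bibitem{BI} D. Burago and S. Ivanov, \emph{Isometric embeddings of Finsler manifolds}, St. Petersburg Math. J. \textbf{5} (1994), 159--169.

\bibitem{Gh1} M. Ghomi, \emph{Strictly convex submanifolds and hypersurfaces of positive curvature}, J. Differential Geom. \textbf{57} (2001), 239--271.

\bibitem{Gh2} M. Ghomi, \emph{The problem of optimal smoothing for convex functions}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2255--2259.

\bibitem{GR} M. Gromov and V. A. Rokhlin, \emph{Embeddings and immersions in Riemannian geometry}, Russian Math. Surveys \textbf{25} (1970), no.~5, 1--57.

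\bibitem{Gu} C. H. Gu, \emph{Imbedding of a Finsler space in a Minkowski space}, Acta Math. Sinica \textbf{6} (1956), 215--232.

\bibitem{LZ} B. Li and W. Zhao, \emph{Unexpected analytic phenomena on Finsler manifolds}, arXiv:2601.19229.

\bibitem{MT} V. S. Matveev and M. Troyanov, \emph{The Binet--Legendre metric in Finsler geometry}, Geom. Topol. \textbf{16} (2012), 2135--2170.

\bibitem{Mu} O. M\"uller, \emph{A note on closed isometric embeddings}, J. Math. Anal. Appl. \textbf{349} (2009), 297--298.

\bibitem{Na} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{Os} P. A. Ostrand, \emph{Covering dimension in general spaces}, General Topology Appl. \textbf{1} (1971), 209--221.

\bibitem{Sh} Z. Shen, \emph{On Finsler geometry of submanifolds}, Math. Ann. \textbf{311} (1998), 549--576.

\bibitem{Wh} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

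\end{thebibliography}

\end{document}
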